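\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\rm d}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Cz}{\mathbf{C^0}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\Of}{\Omega_{\rm f}}
\newcommand{\fc}{f_{\rm c}}
\newcommand{\Nf}{N^{\rm f}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

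\title{Well-posedness of a constrained two-phase transition model\\ with metastable phase for vehicular traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the phase transition model for vehicular traffic that couples the Lighthill-Whitham-Richards and Aw-Rascle-Zhang models through a metastable phase, under a point constraint $F$ on the density flux.
Benyahia, Donadello, Dymski and Rosini proved existence for data of bounded variation if $F$ is above a threshold, and under a further condition on the data otherwise.
We prove that for every $F$ and every datum of bounded variation there is exactly one admissible solution, and that its total variation stays bounded.
Existence extends to all measurable data and all measurable time-dependent constraints.
For data of bounded variation, uniqueness and continuous dependence hold for every measurable constraint.
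For measurable data uniqueness can fail, even if $F$ is constant.
\end{abstract}

\section{Introduction}

This paper concerns traffic on a road with a bottleneck of capacity $F$, such as a toll gate, placed at $x=0$.
Light traffic obeys the LWR model \cite{LW,Richards} with a constant velocity $V$, heavy traffic obeys the ARZ model \cite{AR,Zhang}, and the two phases overlap in a \emph{metastable} phase.
Two-phase models go back to Colombo \cite{Colombo}.
The coupling of LWR with ARZ is due to Goatin \cite{Goatin} and was extended in \cite{BR16}.

Colombo and Goatin \cite{CG} introduced point constraints for the LWR model.
For the ARZ model, Garavello and Goatin \cite{GG} proposed two constrained Riemann solvers.
The first is fully conservative and was studied in \cite{ADR16}.
The second conserves only the number of vehicles, and the corresponding $\BV$ solutions were constructed in \cite{GV,DGR}.
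The solver that we use, taken from \cite{DRDB}, is of the second kind.
The Lagrangian marker with which a vehicle leaves the gate is thus an unknown.
It depends on the velocity just downstream, which in turn depends on the markers of the vehicles that passed earlier.

Let $\fc^-$ be the least flux of the metastable phase.
Benyahia, Donadello, Dymski and Rosini \cite[Theorem~2.2]{BDDR} proved by wave-front tracking that $\BV$ data admit a global $\BV$ solution if $F\ge\fc^-$.
If $F<\fc^-$, the states selected at the gate depend discontinuously on the data, and their theorem requires an additional condition, called (H.2).
It excludes data whose marker upstream, or whose velocity downstream, crosses a critical value infinitely often.
Such a restriction is plausible, since the total variation of front tracking approximations can blow up in two-phase models \cite{BR20}.
A further assumption, on the traces of the approximate solutions, is used in \cite{BDDR} to show that non-classical shocks carry the flux $F$.
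Andreianov, Donadello and Rosini \cite{ADR21} later obtained this last property from a refined notion of solution and treated piecewise constant $F(t)$, again through a control of the total variation.
To our knowledge, no uniqueness theorem is available for the constrained model.
For unconstrained models, see the recent uniqueness result away from the vacuum in \cite{CGM}.

We prove the following.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item The theorem of \cite{BDDR} holds for all $F$ and all $\BV$ data, without either additional assumption. Moreover the admissible solution is unique and the whole front tracking sequence converges to it.
\item Admissible solutions exist for all measurable data and all measurable $F(t)$.
\item Uniqueness holds if the initial velocity has bounded variation just downstream of the gate, and either the upstream marker or the constraint is regular. Neither of these two hypotheses can be dropped.
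\end{itemize}

The $\BV$ bound comes from a modification of the functional of \cite{BDDR}, in which the large jump at the gate is charged to the state of the gate and not to each approaching wave.
The other results use no global $\BV$ bound.
We write the marker as a function of the vehicle label, which is the renormalization property of \cite{Panov} already used in \cite{ADR16,ADR21}.
We then deduce from the entropy inequalities a Lax-Hopf formula, of the type known for second order traffic models from \cite{LK}.
It reduces the problem to two coupled reflection problems at the gate.
To compare their solutions we use the monotonicity of minimizers, as in \cite{Lax}, and the smallness of the variation on short time intervals, an idea used for discontinuous ODEs in \cite{Bressan}.

Section~\ref{s:main} contains the model, the main results and the Riemann solvers.
Section~\ref{s:ex} gives the examples of non-uniqueness.
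The remaining proofs are in Section~\ref{s:proof}.

\section{Notations, definitions and main results}\label{s:main}

\subsection{Notations}

Fix $V>0$, $0<\rho^-<\rho^+$ and $p\in\mathbf{C^2}((0,\infty))$ with $p'>0$ and $2p'+\rho\,p''>0$.
Let $w^\pm\doteq V+p(\rho^\pm)$, $\fc^\pm\doteq V\rho^\pm$ and $R\doteq p^{-1}(w^+)$.
A state $u=(\rho,v)$ consists of a density and a velocity, and has flux $f(u)\doteq\rho\,v$.
The free-flow and congested phases are
\[
\Of\doteq[0,\rho^+]\times\{V\},\qquad
\Oc\doteq\{u:\ 0\le v\le V,\ w^-\le v+p(\rho)\le w^+\}.
\]
Let $\Omega\doteq\Of\cup\Oc$ and $\Of^-\doteq\Omega\setminus\Oc$.
We assume that $v<\rho\,p'(\rho)$ on $\Oc$.
These are the assumptions of \cite{BDDR}, except for the normalization $p(0)=0$, which plays no role because $p$ is only used on $[\rho^-,R]$.
The markers are
\[
\mathtt w(u)\doteq\begin{cases}v+p(\rho)&\text{in }\Oc,\\ w^--1+\rho/\rho^-&\text{in }\Of^-,\end{cases}
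\qquad
\mathtt W(u)\doteq\max\{w^-,\mathtt w(u)\}.
\]
We often write $f$, $w$, $W$ for $f(u)$, $\mathtt w(u)$, $\mathtt W(u)$.
The map $u\mapsto(v,w)$ is bi-Lipschitz on $\Omega$, and $u\mapsto(\rho,\rho W)$ is a homeomorphism onto its image.

On $[0,V]\times[w^-,w^+]$ we introduce the density, spacing and flux of a congested state:
\[
r(v,w)\doteq p^{-1}(w-v),\qquad S\doteq1/r,\qquad g\doteq v\,r .
\]
Below, $c$ and $C$ are positive constants that may change from line to line.
From $S_v=1/(r^2p'(r))$, $S_{vv}=(2p'(r)+r\,p''(r))/(r\,p'(r))^3$ and $v<r\,p'(r)$ we get
\begin{equation}\label{e:S}
S_v=-S_w\ge c,\quad S_{vv}\ge c,\quad g_v\ge c,\quad c\,g\le g_w\le C\,g,\quad 1-g(V,w)\,S_v(v,w)\ge c .
\end{equation}
Every $u\in\Omega$ satisfies $f\le g(V,W)$ and $\rho\,S(v,W)\le1$, with equality in the latter exactly on $\Oc$.
For $k\in[0,V]$, the entropy pairs of \cite{BDDR} read
\[
\mathtt E^k(u)\doteq\bigl[\rho\,S(k,W)-1\bigr]_+,\qquad
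\mathtt Q^k(u)\doteq\one_{\{v<k\}}\bigl(f\,S(k,W)-k\bigr)\in[-V,0].
\]
They are continuous in $(k,u)$, and they are non-zero exactly when $v<k$.

We shall use freely that the derivative of a Lipschitz function $h$ vanishes a.e.\ on the preimage of a null set.
In particular $\nabla\int_0^h\omega=\omega(h)\nabla h$ a.e.\ for every bounded Borel function $\omega$.

\subsection{The constrained Cauchy problem}

Let $u^o\colon\R\to\Omega$ and $F\colon\R_+\to[0,\fc^+]$ be measurable.
We consider the problem
\begin{equation}\label{e:P}
\begin{cases}
\rho_t+(\rho\,V)_x=0&\text{in }\Of,\\
\rho_t+(\rho\,v)_x=0,\quad(\rho\,w)_t+(\rho\,w\,v)_x=0&\text{in }\Oc,
\end{cases}
\qquad u(0,\cdot)=u^o,\qquad f\bigl(u(t,0_\pm)\bigr)\le F(t).
\end{equation}
Denote by $\delta_0$ the Dirac mass at $x=0$.

\begin{definition}\label{d:sol}
A function $u\in\Cz(\R_+;\Lloc(\R;\Omega))$ with $u(0,\cdot)=u^o$ is an \emph{admissible solution} of \eqref{e:P} if the following hold in the sense of distributions on $(0,\infty)\times\R$.
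\begin{enumerate}[label={\rm\textbf{(A.\arabic*)}},leftmargin=*,itemsep=0pt]
\item\label{A1} $\rho_t+f_x=0$, and the weak trace $q(t)$ of $f$ at $x=0$ satisfies $q\le F$ a.e.
\item\label{A2} $(\rho W)_t+(fW)_x=-m(t)\,\delta_0$, where $m\ge0$ is bounded and vanishes a.e.\ on $\{q<F\}$.
\item\label{A3} $\mathtt E^k(u)_t+\mathtt Q^k(u)_x\le V\,\one_{\{q=F\}}(t)\,\delta_0$ for every $k\in[0,V]$.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:def}\rm
Away from $x=0$ these are the conditions of \cite[Definition~2.2]{BDDR}.
That definition cannot give uniqueness, because a solution for a smaller constraint also satisfies it.
We add that the gate has no effect unless it is saturated, and that it never raises the marker.
Both properties are built into the Riemann solver recalled below.

If $u$ has strong traces $u_\pm$ at $x=0$, then for a.e.\ $t$ with $q<F$ we have $qW_-=qW_+$ and $\mathtt Q^k(u_+)\le\mathtt Q^k(u_-)$.
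The choice $k=v_+$ gives $v_-\ge v_+$, so the jump is classical.
Hence, as in \cite{ADR21}, non-classical discontinuities carry the flux $F$.
\end{remark}

Our first result is set in the framework of \cite{BDDR}.

\begin{theorem}\label{t:BV}
Let $F\in[0,\fc^+]$ be constant and $u^o\in\BV(\R;\Omega)$.
Then \eqref{e:P} has exactly one admissible solution $u$.
The whole sequence of approximate solutions of Section~\ref{s:app} converges to $u$ in $\Cz([0,T];\Lloc)$ for every $T$.
For all $t,s\ge0$,
\begin{equation}\label{e:est}
\tv\bigl(u(t)\bigr)\le C_F\bigl(1+\tv(u^o)\bigr),\qquad
\|u(t)-u(s)\|_{\Lone}\le C_F\bigl(1+\tv(u^o)\bigr)|t-s|,
\end{equation}
where $C_F$ depends only on $F$ and on the model.
For a.e.\ $t$, a non-classical discontinuity of $u(t)$ can only be located at $x=0$, and then $f(u(t,0_\pm))=F$.
\end{theorem}

The second result concerns general data and constraints.

\begin{theorem}\label{t:gen}
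Let $u^o\colon\R\to\Omega$ and $F\colon\R_+\to[0,\fc^+]$ be measurable.
\begin{enumerate}[label={\rm\textbf{(\alph*)}},leftmargin=*,itemsep=0pt]
\item Problem \eqref{e:P} has an admissible solution.
\item If $u_j$ are admissible solutions with data $(u_j^o,F_j)\to(u^o,F)$ in $\Lloc$, then a subsequence converges in $\Cz([0,T];\Lloc)$, for every $T$, to an admissible solution with data $(u^o,F)$.
\item Assume that $v^o\in\BV((0,\varepsilon))$ for some $\varepsilon>0$ and that one of the following holds:
\begin{enumerate}[label={\rm\textbf{(U.\arabic*)}},ref={\rm\textbf{(U.\arabic*)}},leftmargin=*,itemsep=0pt]
\item\label{U1} $\mathtt W(u^o)\in\BV((-L,0))$ for every $L>0$;
\item\label{U2} every $t_0\ge0$ has a right neighbourhood on which $F$ either vanishes, or has bounded variation and positive infimum.
\end{enumerate}
Then the admissible solution is unique, and the whole sequence converges in {\rm\textbf{(b)}}.
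\end{enumerate}
\end{theorem}

Condition \ref{U2} covers all constant and piecewise constant constraints.
The hypotheses in \textbf{(c)} cannot be omitted.

\begin{theorem}\label{t:non}
Let $p(\rho)=\ln\rho$, $V=1/8$, $\rho^-=8$ and $\rho^+=16$.
There are measurable data with a continuum of admissible solutions in each of the following classes:
{\rm(i)} $F\equiv\fc^-$; {\rm(ii)} $v^o\equiv V$ and $F(t)\in\{\fc^-,\fc^+\}$.
\end{theorem}

In example (i) both $v^o$ and $\mathtt W(u^o)$ have infinite variation near $x=0$.
We do not know whether the assumption on $v^o$ is needed when \ref{U1} holds.

\subsection{The constrained Riemann problem}

We recall the solvers of \cite{BR16,DRDB}, see \cite[Section~2.3]{BDDR}.
If $u_\ell,u_r\in\Of$, then $\mathcal R[u_\ell,u_r]$ is a contact discontinuity of speed $V$.
Otherwise $u_\ell$ is joined to the state of $\Oc$ with velocity $v_r$ and marker $W_\ell$, and this state is joined to $u_r$ by a contact discontinuity of speed $v_r$.
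The first wave is a shock or a rarefaction of negative speed if $u_\ell\in\Oc$, and a phase transition if $u_\ell\in\Of^-$.
Both $v$ and $w$ are monotone along $\mathcal R[u_\ell,u_r]$.

For constant $F$, this solution violates the constraint exactly on
\[
\D_2\doteq\bigl\{(u_\ell,u_r):\ g(v_r,W_\ell)>F,\text{ and }u_\ell\in\Oc\text{ or }f(u_\ell)>F\bigr\}.
\]
On $\D_1\doteq\Omega^2\setminus\D_2$ one sets $\mathcal R_F\doteq\mathcal R$.
On $\D_2$, $\mathcal R_F[u_\ell,u_r]$ equals $\mathcal R[u_\ell,\hat u]$ for $x<0$ and $\mathcal R[\check u,u_r]$ for $x>0$, where $\hat u\in\Oc$ and $\check u\in\Omega$ are given by
\[
f(\hat u)=f(\check u)=F,\qquad \hat w=W_\ell,\qquad
\check v=\begin{cases}v_r&\text{if }g(v_r,w^-)\le F,\\ V&\text{otherwise.}\end{cases}
\]
These two states are the traces at $x=0$, and
\begin{equation}\label{e:order}
\hat v<v_r\le\check v,\qquad \check w<w_\ell\le\hat w .
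\end{equation}

\section{Examples}\label{s:ex}

Here we prove Theorem~\ref{t:non}.
With its parameters $\fc^-=1$, $\fc^+=2$ and $g(v,w)=v\,e^{w-v}$.
The function $\gamma\doteq g(\cdot,w^-)$ satisfies $\gamma(V)=1$ and $g(\cdot,w^+)=2\gamma$.
Consider the scalar conservation law
\begin{equation}\label{e:scalar}
(e^{-v})_t+(v\,e^{-v})_x=0 .
\end{equation}
Its flux is strictly concave in the conserved variable, and its speeds $v-1$ lie in $[-1,-7/8]$.
We refer to \cite{Dafermos} for the scalar theory.

Let $v$ be a Kruzhkov solution of \eqref{e:scalar} in a quadrant $\{t>0,\ \pm x>0\}$, with $0<\inf v\le v\le V$.
Define $\mathcal N$ by $\mathcal N_x=-e^{-v}$, $\mathcal N_t=v\,e^{-v}$ and $\mathcal N(0,0)=0$.
It is bi-Lipschitz in each variable.
If $w$ is any Borel function of $\mathcal N$ with values in $[w^-,w^+]$, then $u=(e^{w-v},v)$ takes values in $\Oc$ and solves both conservation laws in the quadrant.
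It also satisfies the entropy inequalities there, because
\[
\mathtt E^k(u)=e^k\,[e^{-v}-e^{-k}]_+,\qquad \mathtt Q^k(u)=e^k\,\one_{\{v<k\}}(v\,e^{-v}-k\,e^{-k}).
\]

We take $v^o=V$ for $x<0$, and give the marker $\omega(n)\in\{w^-,w^+\}$ to the vehicle that initially has mass $n$ between itself and the gate.
For $x>0$ we take $w^o=w^-$.
Let $v_+(t)$ be the trace at $x=0$ of the solution of \eqref{e:scalar} in $x>0$, which depends only on $v^o$.
In both examples $\gamma(v_+)\ge1/2$ and $F\ge1$.
We claim that every Lipschitz solution of
\begin{equation}\label{e:ODE}
A'=\min\bigl\{F(t),\,g\bigl(v_+(t),\omega(A)\bigr)\bigr\},\qquad A(0)=0,
\end{equation}
yields an admissible solution with $q=A'$.

Since $g(v_+,w^-)\le A'\le g(v_+,\omega(A))$, we can define $v_-(t)\le v_+(t)$ and $\beta(t)\in[w^-,\omega(A(t))]$ by
\[
g\bigl(v_-,\omega(A)\bigr)=A'=g(v_+,\beta).
\]
In $x>0$ we put $w=\beta(t)$ on the level line of $\mathcal N$ through $(t,0)$.
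In $x<0$ we solve \eqref{e:scalar} with $-x$ as evolution variable, with datum $v_-(t)$ for $t>0$ and $V$ for $t<0$.
The flux is monotone, so this does not change the Kruzhkov inequalities, and $v=V$ for $t<|x|$.
By Oleinik's estimate $v$ is locally $\BV$ in $x<0$, so the weakly continuous map $t\mapsto e^{-v(t,\cdot)}$ is continuous in $\Lloc$.
We put $w=\omega(n)$ where $\mathcal N=\int_0^ne^{-\omega}$.
As $\mathcal N(t,0_-)=\int_0^tA'e^{-\omega(A)}=\int_0^{A(t)}e^{-\omega}$, the traces of $(v,w)$ are $(v_-,\omega(A))$ and $(v_+,\beta)$.
They have the same flux $A'\le F$, they coincide when $A'<F$, and $\beta\le\omega(A)$.
This proves the claim.

It remains to find a continuum of solutions to \eqref{e:ODE}.
Below, $j$ ranges over $\mathbb Z$ and $\theta$ over $[0,1/8]$.
The functions $A_\theta$ are extended to $\R_+$ by $A_\theta(2t)=2A_\theta(t)$.

\smallskip\noindent
(i) Let $F\equiv1$ and $\gamma(v_1)=1/2$.
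Let $-\varsigma\in[-1,-7/8]$ be the speed of the shock from $V$ to $v_1$.
For $x>0$ take $v^o=v_1$ on the intervals $2^j\varsigma\,(1,3/2)$ and $v^o=V$ elsewhere.
The shocks reach $x=0$ at the times $2^j$, and the rarefactions within the intervals $2^j[21/16,12/7]$.
Hence no waves meet in $x>0$, and
\[
\gamma(v_+)=1\ \text{ on }2^j[7/8,1),\qquad \gamma(v_+)=1/2\ \text{ on }2^j(1,5/4].
\]
Take $\omega=w^-$ on the intervals $2^j[7/8,1]$ and $\omega=w^+$ elsewhere.
Then \eqref{e:ODE} says that $A'=\gamma(v_+)$ if $A$ lies in one of these intervals, and $A'=1$ otherwise.
It is solved by
\[
A_\theta(t)=\begin{cases}
t-\theta&\text{if }7/8+\theta\le t\le1,\\
1-\theta+(t-1)/2&\text{if }1\le t\le1+2\theta,\\
t-2\theta&\text{if }1+2\theta\le t\le7/4+2\theta .
\end{cases}
\]

\noindent
(ii) Let $v^o\equiv V$.
Take $F=2$ on $2^j[7/8,1)$ and $F=1$ elsewhere, and $\omega=w^+$ on $2^j[1,5/4]$ and $\omega=w^-$ elsewhere.
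Then \eqref{e:ODE} says that $A'=2$ if both $F=2$ and $\omega(A)=w^+$, and $A'=1$ otherwise.
It is solved by $A_\theta(t)=2t-1+2\theta$ on $[1-\theta,1]$ and $A_\theta(t)=t+2\theta$ on $[1,2-2\theta]$.

\smallskip
In both cases the values $A_\theta(1)$ are distinct, and Theorem~\ref{t:non} follows.\qed

\section{Proofs of Theorems~\ref{t:BV} and~\ref{t:gen}}\label{s:proof}

We recall the approximate solutions in Section~\ref{s:app} and bound their total variation in Section~\ref{s:tv}.
Sections~\ref{s:var} and~\ref{s:gate} reduce the problem to relations at $x=0$.
These give compactness in Section~\ref{s:conv} and uniqueness in Section~\ref{s:uni}.

\subsection{The approximate solution}\label{s:app}

Let $F$ be constant.
In \cite[Section~4.1]{BDDR} one finds finite grids $\mathcal G_j$ that become dense in $\Omega$, and whose sets of velocities $K_j$ contain $0$ and $V$.
Choose step functions $u_j^o\colon\R\to\mathcal G_j$ with $u_j^o\to u^o$ in $\Lloc$.
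The approximate solution $u_j$ is obtained by using $\mathcal R_F$ at $x=0$ and $\mathcal R$ elsewhere, each rarefaction being split into jumps between consecutive velocities of $K_j$.
We take two facts from \cite{BDDR}, neither of which needs a condition on $F$ or on the step function $u_j^o$.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item For large $j$, $u_j$ is globally defined and has finitely many fronts and interactions \cite[Propositions~4.1 and~4.2]{BDDR}.
\item Every front other than the jumps $(\hat u,\check u)$ satisfies both Rankine-Hugoniot conditions. It satisfies the entropy inequality for $(\mathtt E^k,\mathtt Q^k)$, unless it is a rarefaction front with $v_\ell<k<v_r$ \cite[proof of Proposition~4.3]{BDDR}.
\end{itemize}

To treat exact and approximate solutions together, let $K$ be either $[0,V]$ or a finite subset of it containing $0$ and $V$.
We call $u$ a \emph{$K$-solution} if $v\in K$ a.e.\ and Definition~\ref{d:sol} holds with \ref{A3} required only for $k\in K$.
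The jumps $(\hat u,\check u)$ have flux $F$ and do not raise $W$.
Hence $u_j$ is a $K_j$-solution.

\subsection{A priori estimates}\label{s:tv}

\begin{proposition}\label{p:tv}
For every constant $F\in[0,\fc^+]$ we have $\tv(u_j(t))\le C_F(1+\tv(u_j^o))$ for all $t\ge0$.
\end{proposition}

\begin{proof}
We measure the total variation with the distance $d(u,u')\doteq|v-v'|+|w-w'|$.
Interactions solved by $\mathcal R$ do not increase the positive or the negative variation, $\tv_\pm$, of $v$ or of $w$.

Let $F=0$.
After the first Riemann problem in $\D_2$ at the gate, the left trace has $v=0$ and the right trace is the vacuum.
A front with $v_r=0$ has non-positive speed, and a front with $\rho_\ell=0$ has non-negative speed.
So no front reaches the gate again, and the total variation increases at most once, by a bounded amount.

Let $F>0$.
Split $\D_2$ into the set $\D_2'$ where $g(v_r,w^-)>F$ and its complement $\D_2''$.
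If $F\ge\fc^-$, then $\D_2'$ is empty and we put $J\doteq0$.
If $F<\fc^-$, let $u_{\rm f}\doteq(F/V,V)$, let $u_{\rm c}\in\Oc$ have flux $F$ and marker $w^-$, and put
\[
J\doteq d(u_{\rm c},u_{\rm f})=V-v_{\rm c}+w^--w_{\rm f}.
\]
In this case $\D_2'=\{w_\ell>w_{\rm f},\ v_r>v_{\rm c}\}$, and $\check u=u_{\rm f}$ there.
Define
\[
\mathcal V(u_\ell,u_r)\doteq\begin{cases}
d(u_\ell,u_r)&\text{on }\D_1,\\
d(u_\ell,\hat u)+d(\hat u,\check u)+d(\check u,u_r)-2J\,\one_{\D_2'}&\text{on }\D_2 .
\end{cases}
\]
By \eqref{e:order}, $\mathcal V=2\mathcal H-v_\ell-v_r-w_\ell-w_r$, where
\[
\mathcal H=\begin{cases}
\max\{v_\ell,v_r\}+\max\{w_\ell,w_r\}&\text{on }\D_1,\\
[v_\ell-\hat v]_++[w_r-\check w]_++v_r+w_\ell&\text{on }\D_2'',\\
[v_\ell-\hat v]_++\max\{w_r,w_{\rm f}\}-w^-+v_{\rm c}+W_\ell&\text{on }\D_2'.
\end{cases}
\]
The function $\mathcal H$ is continuous, as we check on the boundaries between the three sets.
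\begin{itemize}[leftmargin=*,itemsep=0pt]
\item Between $\D_2''$ and $\D_1$ we have $\hat v=v_r$ and $\check w=w_\ell$, so the first two formulas agree.
\item On the part $w_\ell=w_{\rm f}$ of $\partial\D_2'$ we have $v_\ell=V$, $\hat v=v_{\rm c}$ and $W_\ell=w^-$, so the third formula agrees with the first.
\item On the part $v_r=v_{\rm c}$ of $\partial\D_2'$ we have $w_r\ge w^-$. If $w_\ell>w^-$, the third formula agrees with the second, in which $\check w=w^-$. If $w_\ell\le w^-$, then $\hat v=v_{\rm c}$ and it agrees with the first.
\end{itemize}
In these formulas $\hat v$ and $\check w$ are non-increasing Lipschitz functions of $w_\ell$ and of $v_r$, respectively.
Therefore $\mathcal H$ is non-decreasing in each of its four variables, $1$-Lipschitz in $v_\ell$ and $w_r$, and $L_F$-Lipschitz in $w_\ell$ and $v_r$ for some $L_F$.
Any two states are joined in $\Omega$ by one segment parallel to the $v$-axis and one parallel to the $w$-axis.
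Thus for any four states
\begin{equation}\label{e:V}
\mathcal V(u_\ell,u_r)\le\mathcal V(u_-,u_+)+d(u_\ell,u_-)+d(u_+,u_r)+2L_F[w_\ell-w_-]_++2L_F[v_r-v_+]_+ .
\end{equation}

Between interaction times consider the functional
\begin{align*}
\mathcal T(t)\doteq{}&\tv\bigl(u_j;(-\infty,0)\bigr)+\tv\bigl(u_j;(0,\infty)\bigr)+\mathcal V\bigl(u_j(t,0_-),u_j(t,0_+)\bigr)\\
&+2L_F\,\tv_-\bigl(w_j;(-\infty,0)\bigr)+2L_F\,\tv_+\bigl(v_j;(0,\infty)\bigr).
\end{align*}
It does not increase at interactions away from $x=0$.
Consider an interaction at $x=0$, with outer states $u_\ell,u_r$ and previous traces $u_\pm$.
The gate and the incoming fronts contribute at least the right-hand side of \eqref{e:V}.
Among the outgoing fronts, $w$ does not decrease across those entering $x<0$, and $v$ does not increase across those entering $x>0$.
The new pair of traces is left unchanged by $\mathcal R_F$, and lies in the same set $\D_1$, $\D_2'$ or $\D_2''$ as $(u_\ell,u_r)$.
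So the gate and the outgoing fronts contribute exactly $\mathcal V(u_\ell,u_r)$.
Hence $\mathcal T$ is non-increasing, and
\[
\tv(u_j(t))\le\mathcal T(0_+)+2J\le(1+2L_F)\,\tv(u_j^o)+\max\mathcal V+2J.\qedhere
\]
\end{proof}

\subsection{A variational formula}\label{s:var}

In this section and the next, $u$ is a $K$-solution with measurable data, and constants depend only on the model.
Let $\Q_\pm\doteq\{t\ge0,\ \pm x\ge0\}$.
The vehicle label is the Lipschitz function $N$ with $N_x=-\rho$, $N_t=f$ and $N(0,0)=0$.
We put $A(t)\doteq N(t,0)$, so that $q=A'$.

\begin{lemma}\label{l:marker}
There are Borel functions $\omega_\pm\colon\R\to[w^-,w^+]$ such that, for every $t$, $\rho\,W=\rho\,\omega_\pm(N)$ for a.e.\ $x$ with $\pm x>0$.
If $\alpha\doteq\omega_-(A)$ and $\beta\doteq\omega_+(A)$, then $m=q\,(\alpha-\beta)$ in \ref{A2}.
\end{lemma}

\begin{proof}
On each quadrant there is a Lipschitz function $M$ with $\nabla M=W\,\nabla N$.
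Let $\mathcal I$ be the inflow boundary, namely $\{0\}\times(-\infty,0]$ for $\Q_-$ and $\partial\Q_+$ for $\Q_+$.
Along $\mathcal I$ the function $N$ is monotone, and each increment of $M$ is the increment of $N$ times a number in $[w^-,w^+]$.
Hence, up to a constant, $M=\int_0^N\omega_\pm$ on $\mathcal I$ for some $\omega_\pm$.

For $\varepsilon>0$ the map $(t,x)\mapsto(t,N-\varepsilon x)$ is bi-Lipschitz.
Along a.e.\ level curve $x=\xi(t)$ of $N-\varepsilon x$ we have $\dot\xi=f/(\rho+\varepsilon)\in[0,V]$, $\dot N=\varepsilon\dot\xi$ and $\dot M=\varepsilon W\dot\xi$.
Follow these curves backwards and let $\varepsilon\to0$.
We find, for every point of the quadrant, a point of $\mathcal I$ with the same values of $N$ and $M$.
Thus $M=\int_0^N\omega_\pm$ on $\Q_\pm$.
Differentiating in $x$, and along $x=0$, gives the two claims.
\end{proof}

The datum $u^o$ determines $\omega_-$ on $N(0,\R_-)$ and $\omega_+$ on $N(0,\R_+)$, up to null sets.
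It does not directly determine $\omega_+$ on the range of $A$.
For $k\in[0,V]$ define, separately on $\Q_-$ and $\Q_+$,
\begin{equation}\label{e:Phi}
\Phi^k\doteq x-k\,t+\int_0^NS\bigl(k,\omega_\pm(n)\bigr)\,\d n,
\qquad\text{so that}\qquad
\Phi^k_x=1-\rho\,S(k,W),\quad\Phi^k_t=f\,S(k,W)-k .
\end{equation}
In particular
\begin{equation}\label{e:mono}
\Phi^0_t\ge0,\qquad\Phi^V_t\le0,\qquad\Phi^V_t+V\,\Phi^V_x\le0 .
\end{equation}
For $P=(t,x)$ and $P'=(s,y)$ in the same quadrant, let
\[
G(P,P')\doteq\max_{k\in K}\bigl[\Phi^k(P')-\Phi^k(P)\bigr].
\]
If $N(P')\le N(P)$, the bracket is concave in $k$.
If in addition $s<t$, it has a unique maximizer in $[0,V]$, being either strictly concave or affine with slope $t-s$.

\begin{proposition}\label{p:LH}
There is $\lambda>0$, depending only on the model, such that the following hold.
\begin{enumerate}[label={\rm\textbf{(\alph*)}},leftmargin=*,itemsep=0pt]
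\item If $s\le t$ and $x-y\le V(t-s)$, then $G(P,P')\ge0$.
\item Every interior point $P$ of $\Q_\pm$ has a \emph{foot}, that is, a point $P'\in\partial\Q_\pm$ with
\[
-\lambda(t-s)\le x-y\le V(t-s),\qquad N(P')\le N(P),\qquad G(P,P')=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $K$ is finite, we replace $S(\cdot,w)$ in this proof by its piecewise affine interpolant with nodes $K$.
It is convex, with slopes between $c$ and $S_v(V,w)$.
The maximum defining $G$ can then be taken over $[0,V]$.

\textbf{(a)}
If $x\ge y$, take $k=V$ and use \eqref{e:mono}.
Let $x<y$, so that $N(P')\le N(P)$, and let $k$ be a maximizer.
By the optimality condition, there is a convex combination $\theta(w)$ of the one-sided derivatives of $S(\cdot,w)$ at $k$ such that $\Theta\doteq t-\int_0^N\theta(\omega_\pm)$ satisfies
\[
\Theta(P)=\Theta(P')\text{ if }0<k<V,\qquad\Theta(P)\ge\Theta(P')\text{ if }k=V,\qquad\Theta(P)\le\Theta(P')\text{ if }k=0 .
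\]
We have $\Theta_x=\rho\,\theta\ge0$, and $\Theta_t=1-f\,\theta\ge c$ by \eqref{e:S}.
So the level curve of $\Theta$ through $P'$ reaches, within the quadrant, a point $P''=(t'',x)$ with $t''\ge s$.
In all three cases $\Phi^k(P)\le\Phi^k(P'')$, by \eqref{e:mono}.
By convexity,
\[
\Phi^k_x\,\Theta_t-\Phi^k_t\,\Theta_x=1-\rho\bigl[S(k,W)+\theta(W)(v-k)\bigr]\ge1-\rho\,S(v,W)\ge0 .
\]
Hence $\Phi^k$ is non-decreasing in $x$ in the bi-Lipschitz coordinates $(\Theta,x)$, and $\Phi^k(P'')\le\Phi^k(P')$.

\textbf{(b)} \emph{Step 1: an inequality for $|\Phi^k_x|$.}
Fix $k\in[0,V]$ and write $\Phi=\Phi^k$.
We have $\Phi_t+v\,\Phi_x=v-k$ and $(v-k)\,\Phi_x\ge c\,(v-k)^2$.
Put $\sigma\doteq v-(v-k)/\Phi_x$, with $\sigma\doteq v$ where $v=k$.
Then $\Phi_t+\sigma\,\Phi_x=0$ and $-\lambda\le\sigma\le v$, with $\lambda\doteq1/c$.

The pair $\one_{\{v<k\}}(-\Phi_x,\Phi_t)=[-\Phi_x]_+\,(1,\sigma)$ equals $(\mathtt E^k,\mathtt Q^k)$ if $k\in K$.
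Otherwise it is a convex combination of the entropy pairs of the two neighbouring nodes $k'<k<k''$, because $v\in K$ and $\nabla\Phi^{k'}=0$ where $v=k'$.
Combining \ref{A3} with the identity $(\Phi_x)_t+(\sigma\Phi_x)_x=0$, we get in the open quadrant
\begin{equation}\label{e:abs}
|\Phi_x|_t+\bigl(\sigma|\Phi_x|\bigr)_x\le0 .
\end{equation}

\emph{Step 2: a minimum principle.}
Suppose that the triangle with vertex $P$ and base $\{t-\tau\}\times[x-V\tau,x+\lambda\tau]$ lies in the open quadrant.
We claim that the base contains a point where $\Phi\le\Phi(P)$ and $N\le N(P)$.
If not, for small $\varepsilon>0$ the Lipschitz function
\[
h\doteq[\Phi(P)+\varepsilon-\Phi]_+\,[N(P)+\varepsilon-N]_+
\]
vanishes on the base.
Since $N_t+\sigma N_x=\rho\,(v-\sigma)\ge0$, we have $h_t+\sigma h_x\le0$.
So \eqref{e:abs} also holds with $h|\Phi_x|$ in place of $|\Phi_x|$.
Integrating, we get $h\,\Phi_x=0$, and hence $h\,\nabla\Phi=0$, a.e.\ in the triangle.
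Now descend vertically from $P$.
The function $N$ does not increase, and $\Phi$ is constant as long as $h>0$.
Thus $h\ge\varepsilon^2$ down to the base, a contradiction.

\emph{Step 3: iteration.}
Let
\[
G_\varepsilon(P')\doteq\max_{k\in[0,V]}\bigl[\Phi^k(P')-\Phi^k(P)-\varepsilon k^2\bigr],
\]
and let $P_0\doteq P$, so that $G_\varepsilon(P_0)=0$.
Given $P_i$ with $N(P_i)\le N(P)$, let $k_i$ be the maximizer in $G_\varepsilon(P_i)$.
Let $P_{i+1}$ be given by Step~2 with vertex $P_i$ and $k=k_i$.
The function $k\mapsto\Phi^k(P_i)-\Phi^k(P)$ is concave, while $k\mapsto\Phi^k(P_{i+1})-\Phi^k(P_i)$ is $C\tau$-Lipschitz and non-positive at $k_i$.
Therefore
\[
G_\varepsilon(P_{i+1})\le G_\varepsilon(P_i)+\max_k\bigl[C\tau|k-k_i|-\varepsilon(k-k_i)^2\bigr]\le G_\varepsilon(P_i)+C\tau^2/\varepsilon .
\]
After at most $t/\tau$ steps the procedure stops, at a point within distance $C\tau$ of $\partial\Q_\pm$.
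There $G(P,\cdot)\le\varepsilon V^2+Ct\tau/\varepsilon$.
Take $\varepsilon=\sqrt\tau$ and let $\tau\to0$.
By \textbf{(a)}, any limit point is a foot.
\end{proof}

Let $\Nf(t,x)$ be the value of $N$ at the point where the backward line of speed $V$ through $(t,x)$ leaves the quadrant.
Thus $\Nf=A(t-x/V)$ if $0<x<Vt$, and $\Nf=N(0,x-Vt)$ if $x<0$ or $x\ge Vt$.

\begin{lemma}\label{l:free}
We have $N\le\Nf$.
For every $t$, $u(t,x)\in\Oc$ for a.e.\ $x$ such that $N(t,x)<\Nf(t,x)$.
\end{lemma}

\begin{proof}
The first claim follows from $N_t+VN_x=\rho\,(v-V)\le0$.
The function $e\doteq[\Phi^V_x]_+$ is positive exactly where $u\in\Of^-$, and $(e,Ve)=(\mathtt E^V+\Phi^V_x,\mathtt Q^V-\Phi^V_t)$.
Hence $e_t+Ve_x\le0$ in each open quadrant.
For a.e.\ point with $e>0$, it follows that $e>0$, and so $v=V$, a.e.\ on the backward line.
Thus $N=\Nf$ at that point.
The statement extends to every $t$ by continuity in time, since $\Oc$ is closed.
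\end{proof}

\subsection{The density flow through \texorpdfstring{$x=0$}{x=0}}\label{s:gate}

We shall use the following elementary fact.
Let $h(s,k)$ be continuous, and differentiable in $s$ at $s_0$ uniformly in $k\in K$, with $h_s(s_0,\cdot)$ non-decreasing.
Let $k^-\le k^+$ be the extreme maximizers of $h(s_0,\cdot)$.
Then the left and right derivatives of $\max_kh$ at $s_0$ are $h_s(s_0,k^-)$ and $h_s(s_0,k^+)$.
So, if a function $Z$ is differentiable at $s_0$ and touches $\max_kh$ from below there,
\begin{equation}\label{e:env}
h_s(s_0,k^-)\le Z'(s_0)\le h_s(s_0,k^+).
\end{equation}

Fix $T>0$ and $\bar y\doteq\lambda T+1$.
Using the functions $\Phi^k$ of $\Q_+$, define
\[
\phi(y,k)\doteq\Phi^k(0,y)=\int_0^y\bigl(1-\rho^oS(k,W^o)\bigr)\d x,\qquad
\Gamma(t,k)\doteq-\Phi^k(t,0)=\int_0^t\bigl(k-q\,S(k,\beta)\bigr)\d s .
\]
For $t\in[0,T]$ let
\[
D(t)\doteq N(0,-Vt),\qquad U\doteq D-A,\qquad
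Z(t)\doteq\min_{0\le y\le\bar y}\ \max_{k\in K}\ \bigl[\phi(y,k)+\Gamma(t,k)\bigr].
\]
Here $U$ is the number of vehicles delayed upstream, and $Z$ measures the free room downstream.
Both are Lipschitz, and they are non-negative by Lemma~\ref{l:free} and Proposition~\ref{p:LH}.
By \eqref{e:mono} we have $q\le g(V,\beta)$, so \eqref{e:S} gives
\begin{equation}\label{e:mixed}
c\le\partial_t\partial_k\Gamma=1-q\,S_v(k,\beta)\le1 .
\end{equation}
Finally let
\[
B(\nu,F,\alpha)\doteq\max\bigl(\{w^-\}\cup\{w\in[w^-,\alpha]:\ g(\nu,w)\le F\}\bigr).
\]
This function is non-increasing in $\nu$ and $1$-Lipschitz in $\alpha$.
For $F>0$ it is locally Lipschitz, and \eqref{e:S} gives
\begin{equation}\label{e:B}
|\partial_\nu B|+|\partial_FB|\le C/F .
\end{equation}

\begin{proposition}\label{p:gate}
For a.e.\ $t\in(0,T)$ there is a unique $\kappa(t)\in[0,V]$ such that
\begin{equation}\label{e:G0}
Z'=\kappa-q\,S(\kappa,\beta).
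\end{equation}
For every minimizer $y$ in $Z(t)$, it lies between the extreme maximizers of $\phi(y,\cdot)+\Gamma(t,\cdot)$ on $K$.
Put $\nu\doteq\kappa$ where $Z=0$ and $\nu\doteq V$ where $Z>0$.
Then, almost everywhere,
\begin{align}
&q\le\min\{F,g(\nu,\alpha)\},\quad\text{with equality if }Z=0\text{ or }U>0,\label{e:G1}\\
&\beta=B(\nu,F,\alpha)\quad\text{if }q>0.\label{e:G2}
\end{align}
\end{proposition}

\begin{proof}
The statements on $\kappa$ follow from \eqref{e:env} and \eqref{e:mixed}, at the Lebesgue points of $q$ and $\beta$ where $Z$ is differentiable.
On $\{Z=0\}$ we have $Z'=0$ a.e., that is, $q=g(\kappa,\beta)$.

Let $Z(t_0)>0$, and let $P=(t,x)$ be close to $(t_0,0)$ with $x>0$.
Then $G(P,(0,y))>0$ for all $y\in[0,\bar y]$.
So a foot of $P$ has the form $(s,0)$ with $s\le t-x/V$, and by \eqref{e:mono}
\[
\Phi^V(P)\le\Phi^V(t-x/V,0)\le\Phi^V(s,0)\le\Phi^V(P).
\]
Equality of the first two terms means that $N(P)=A(t-x/V)$.
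Near $(t_0,0_+)$ we thus have $u=(q/V,V)$, and $W=\beta$ if $q>0$, where $q$ and $\beta$ are evaluated at $t-x/V$.
Since $u\in\Omega$, we conclude that, whatever the value of $Z$, a.e.\ on $\{q>0\}$
\[
\text{either}\quad q=g(\nu,\beta),\qquad\text{or}\quad q<g(\nu,\beta)\ \text{ and }\ \beta=w^- .
\]
By Lemma~\ref{l:marker} and \ref{A2}, on this set $\beta\le\alpha$, with equality if $q<F$.
Distinguishing the cases $q=F$ and $q<F$, we obtain \eqref{e:G2}, the inequality in \eqref{e:G1}, and the equality on $\{Z=0,\ q>0\}$.
On $\{Z=0,\ q=0\}$ we have $\kappa=0$, so equality holds there too.

Finally let $Z(t_0)>0$ and $U(t_0)>0$.
Near $(t_0,0)$ the pair $(\mathtt E^V,\mathtt Q^V)$ vanishes for $x>0$.
For $x<0$ it equals $(-\Phi^V_x,\Phi^V_t)$, because $u\in\Oc$ by Lemma~\ref{l:free}.
Its divergence is therefore $(V-q\,S(V,\alpha))\,\delta_0$.
By \ref{A3}, $q\ge g(V,\alpha)$ for a.e.\ $t$ near $t_0$ with $q<F$.
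\end{proof}

\subsection{Convergence}\label{s:conv}

We begin with a remark on compositions.
Let $h_j\to h$ uniformly on a compact interval, with $h_j$ monotone in the same direction and equi-Lipschitz.
Let $\omega_j,\omega$ be uniformly bounded Borel functions.
Then
\begin{equation}\label{e:comp}
\omega_j\to\omega\ \text{ in $\Lone$ on the range of }h
\qquad\Longleftrightarrow\qquad
|h_j'|\,|\omega_j(h_j)-\omega(h)|\to0\ \text{ in }\Lone .
\end{equation}
By a change of variables, it suffices to see that $\int|h_j'|\,|\omega(h_j)-\omega(h)|\to0$.
This is clear for continuous $\omega$, and follows in general by $\Lone$-approximation, because $|h_j'|\rightharpoonup|h'|$ weakly-$*$.

\begin{proposition}\label{p:comp}
Let $u_j$ be $K_j$-solutions with data $(u_j^o,F_j)\to(u^o,F)$ in $\Lloc$, and let $K_j\to[0,V]$ in the Hausdorff distance.
Then a subsequence converges in $\Cz([0,T];\Lloc)$, for every $T$, to an admissible solution with data $(u^o,F)$.
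\end{proposition}

\begin{proof}
By a diagonal argument we may fix $T$.
Passing to a subsequence, $N_j$, $\phi_j$ and $\Gamma_j$ converge locally uniformly, and so do $A_j$, $D_j$, $U_j$ and $Z_j$.
We denote the limits by dropping the index.
Then $q_j\rightharpoonup q\doteq A'$, and $Z$ is given by the min-max formula with $K=[0,V]$.
By \eqref{e:comp}, the markers of the initial labels converge to those defined by $u^o$.
With $\alpha\doteq\omega_-(A)$, we may therefore assume that
\[
F_j\to F,\qquad D_j'\to D',\qquad q_j\,|\alpha_j-\alpha|\to0\qquad\text{a.e.\ in }(0,T).
\]

\emph{Step 1: convergence of $\kappa_j$.}
The bounds $c\le\partial_t\partial_k\Gamma\le1$ pass to the limit.
So, for a.e.\ $t$, $\Gamma$ is differentiable in $t$ uniformly in $k$, and $\partial_t\Gamma(t,\cdot)$ is strictly increasing.
The function $\Gamma(t,\cdot)$ is strictly concave if $A(t)>0$, and equals $k\,t$ otherwise.
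Hence $\phi(y,\cdot)+\Gamma(t,\cdot)$ has a unique maximizer for $t>0$.
By \eqref{e:env}, for a.e.\ $t$ this maximizer has the same value $\kappa(t)$ for all minimizers $y$.
Minimizers for $Z_j(t)$ accumulate only at minimizers for $Z(t)$.
Proposition~\ref{p:gate} then gives $\kappa_j\to\kappa$ a.e.
Define $\nu$ from $Z$ and $\kappa$ as before, and notice that $\liminf\nu_j\ge\nu$ a.e.

\emph{Step 2: convergence of $q_j$.}
Take weak limits in
\[
q_j\le F_j,\qquad q_j\,S(V,\alpha_j)\le V,\qquad Z_j'\le\kappa_j-q_j\,S(\kappa_j,\alpha_j).
\]
Since $Z'=0$ a.e.\ on $\{Z=0\}$, we get $q\le\min\{F,g(\nu,\alpha)\}$.
By \eqref{e:G1} and \eqref{e:S}, for a.e.\ $t$ and every $j$, either
\[
\min\{F_j,g(\nu_j,\alpha)\}\le q_j+C\,q_j|\alpha_j-\alpha|,
\]
or $U_j=0$ and $q_j=D_j'$.
The second alternative can occur infinitely often only on $\{U=0\}$, where $q=D'$ a.e.
Hence $\liminf q_j\ge q$ a.e.
Together with weak convergence, this gives $q_j\to q$ in $\Lone$, and a.e.\ along a subsequence.

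\emph{Step 3: convergence of the outgoing marker.}
We work on $\{q>0\}$, where now $\alpha_j\to\alpha$ a.e.
By \eqref{e:G0} and \eqref{e:G2},
\[
Z_j'-\zeta\,\one_{\{Z_j>0\}}\to0\quad\text{a.e.},\qquad\text{where }\zeta\doteq\kappa-q\,S\bigl(\kappa,B(V,F,\alpha)\bigr).
\]
On $\{Z>0\}$ this gives $Z_j'\to\zeta$.
On $\{Z=0\}$ we have $Z_j'\rightharpoonup0$, and testing with $\sign(\zeta)$ shows that the convergence is strong.
Hence $S(\kappa_j,\beta_j)=(\kappa_j-Z_j')/q_j$ converges in measure, and so $\beta_j$ converges in measure on $\{q>0\}$ to some $\beta$.

Define $\omega_+$ on the range of $A$ by $\omega_+(A)=\beta$ a.e.\ on $\{q>0\}$.
By \eqref{e:comp}, $\omega_{+,j}\to\omega_+$ there.
Consequently $\Phi^k_j$ converges locally uniformly, and uniformly in $k$, to the function $\Phi^k$ defined from $N$ and $\omega_\pm$ as in \eqref{e:Phi}.
The limit inherits \eqref{e:mono} and Proposition~\ref{p:LH}\,\textbf{(a)}.

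\emph{Step 4: convergence of $u_j$.}
Let $t_j\to t$ in $[0,T]$.
In this step, quantities with index $j$ are evaluated at time $t_j$, and the others at time $t$.
Put $\rho\doteq-N_x$, $\rho^{\rm f}\doteq-\Nf_x$ and $W\doteq\omega_\pm(N)$.
We know that $\rho_j\rightharpoonup\rho$.
Moreover $\rho_j|W_j-W|\to0$ by \eqref{e:comp}, and $\rho_j^{\rm f}\to\rho^{\rm f}$ by Step~2, both in $\Lloc$.
We claim that $\rho_j\to\rho$ in $\Lloc$.

By Lemma~\ref{l:free}, at a.e.\ $x$ either $\rho_j=\rho_j^{\rm f}$ or $u_j\in\Oc$.
Therefore
\[
\bigl[\min\{\rho^{\rm f},r(V,W)\}-\rho_j\bigr]_+\to0\quad\text{in }\Lloc .
\]
With weak convergence, this proves the claim on the set $X\doteq\{\rho=\rho^{\rm f}\le r(V,W)\}$.

Let $t=0$.
Then $X$ contains $\{v^o=V\}$.
By \ref{A3}, every weak limit of $\mathtt E^k(u_j)$ is at most $\mathtt E^k(u^o)$.
So $[\rho_j-r(k,W)]_+\to0$ on $\{v^o\ge k\}$, for each $k$.
On $\{v^o<V\}$ we have $\rho=r(v^o,W)$, hence $[\rho_j-\rho]_+\to0$, and the claim follows.

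Let $t>0$.
If $N=\Nf$ at $(t,x)$, then $N$ is constant on the backward line of speed $V$.
For small $h>0$, \eqref{e:mono} gives
\[
\Phi^V(t,x-h)\le\Phi^V(t-h/V,x-h)=\Phi^V(t,x).
\]
Thus $\Phi^V_x\ge0$ a.e.\ on $\{N=\Nf\}$, and this set is contained in $X$ up to a null set.

Now take $x\neq0$ with $N<\Nf$ at $P=(t,x)$.
Discarding a null set, $x$ is a Lebesgue point of $\rho$, $W$ and all $u_j$, and $u_j(t_j,x)\in\Oc$ for large $j$.
Let $P_j'$ be a foot of $(t_j,x)$ for $u_j$, and consider a subsequence along which $P_j'\to P'=(s,y)$.
Then $s<t$, $G(P,P')=0$ and $N(P')\le N(P)<\Nf(P)$.
The last inequalities force $x-y<V(t-s)$.
By Proposition~\ref{p:LH}\,\textbf{(a)}, the functions $G((t,\cdot),P')$ and, for large $j$, $G_j((t_j,\cdot),P_j')$ have a local minimum at $x$.
We apply \eqref{e:env} in the variable $x$ to both.
For the first, it shows that the unique maximizer $k$ satisfies $\rho\,S(k,W)=1$, so $k$ does not depend on the subsequence.
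For the second, it shows that $v_j$ lies between the extreme maximizers, and these tend to $k$.
Hence $v_j\to k$ along the whole sequence, and $\rho_j=r(v_j,W_j)\to r(k,W)=\rho$ locally in measure on $\{N<\Nf\}$.
The claim is proved.

It follows that $(\rho_j,\rho_jW_j)$, and hence $u_j(t_j)$, converges in $\Lloc$ to a limit that depends only on $t$.
As the sequence $t_j$ was arbitrary, $u_j$ converges in $\Cz([0,T];\Lloc)$.

\emph{Step 5: admissibility.}
We have $q_j\to q$ and $m_j\to q\,(\alpha-\beta)$ in $\Lone$, and $\limsup\one_{\{q_j=F_j\}}\le\one_{\{q=F\}}$ a.e.
So \ref{A1} and \ref{A2} pass to the limit.
So does \ref{A3}, on choosing $k_j\in K_j$ with $k_j\to k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}\,{\rm\textbf{(a)}} and {\rm\textbf{(b)}}]
Part \textbf{(b)} is Proposition~\ref{p:comp} with $K_j=[0,V]$.
For constant $F$, part \textbf{(a)} follows by applying the proposition to the approximate solutions of Section~\ref{s:app}.
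Admissible solutions are continuous in time, so they can be concatenated, and this gives \textbf{(a)} for step functions $F$.
The general case follows from \textbf{(b)}.
\end{proof}

\subsection{Uniqueness}\label{s:uni}

Let $u_1,u_2$ be admissible solutions with the same data, under the assumptions of Theorem~\ref{t:gen}\,\textbf{(c)}.
They share $D$, $\phi$ and $\omega_-$.
It suffices to prove that
\begin{equation}\label{e:same}
q_1=q_2\quad\text{and}\quad q_1\beta_1=q_2\beta_2\quad\text{a.e.}
\end{equation}
Indeed, the solutions then share $\omega_+$ as well, and $\Phi^k_1=\Phi^k_2$ on $\partial\Q_\pm$.
Suppose that $N_1(P)<N_2(P)$, and let $P'$ be a foot of $P$ for $u_1$.
Then $\Phi_2^k(P')\le\Phi_1^k(P)<\Phi_2^k(P)$ for all $k$, which contradicts Proposition~\ref{p:LH}\,\textbf{(a)} for $u_2$.
By symmetry $N_1=N_2$, and so $u_1=u_2$ by Lemma~\ref{l:marker}.

Suppose, by contradiction, that there is a largest $t_0\in[0,\infty)$ such that \eqref{e:same} holds on $(0,t_0)$.
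Fix $T>t_0$.
For $\bar t\in(t_0,T)$ let $I\doteq(t_0,\bar t)$ and
\[
\Delta\doteq\sup_{t\in I}\Bigl(|A_1(t)-A_2(t)|+\|\partial_k\Gamma_1(t,\cdot)-\partial_k\Gamma_2(t,\cdot)\|_\infty\Bigr).
\]
Since $S_v$ is strictly monotone in $w$, the maximality of $t_0$ gives $\Delta>0$.
From now on constants may depend on the solutions and on $t_0$, but not on $\bar t$, and $o(1)$ refers to $\bar t\downarrow t_0$.
We shall reach a contradiction by proving that
\begin{equation}\label{e:goal}
\Delta\le o(1)\,\Delta .
\end{equation}

Let $y_i(t)$ be the largest minimizer in $Z_i(t)$.
By Proposition~\ref{p:gate} we may take $\kappa_i(t)$, for every $t>0$, to be the maximizer of $\phi(y_i(t),\cdot)+\Gamma_i(t,\cdot)$.

\begin{lemma}\label{l:kappa}
We have $\tv(\kappa_i;I)=o(1)$ and $\int_I|\kappa_1-\kappa_2|\,\d t\le o(1)\,\Delta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\tilde\Gamma$ be two of the functions $\Gamma_i(t,\cdot)$, and let $(y,\kappa)$ and $(\tilde y,\tilde\kappa)$ be the associated points.
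We first show that
\begin{equation}\label{e:lex}
\partial_k\Gamma\le\partial_k\tilde\Gamma\quad\Longrightarrow\quad(y,\kappa)\le(\tilde y,\tilde\kappa)\ \text{ in the lexicographic order.}
\end{equation}
Put $\psi\doteq\max_k[\phi(\cdot,k)+\Gamma(k)]$ and define $\tilde\psi$ likewise.
Suppose that $\tilde y<y$, and write
\[
\tilde\psi(y)+\psi(\tilde y)=\phi(y,k_1)+\tilde\Gamma(k_1)+\phi(\tilde y,k_2)+\Gamma(k_2).
\]
If $k_1\ge k_2$, exchanging $y$ and $\tilde y$ does not decrease the right-hand side, because $\partial_y\partial_k\phi\le0$.
If $k_1\le k_2$, exchanging $\Gamma$ and $\tilde\Gamma$ does not decrease it.
In both cases $\tilde\psi(y)+\psi(\tilde y)\le\psi(y)+\tilde\psi(\tilde y)$.
So $y$ minimizes $\tilde\psi$, against the maximality of $\tilde y$.
Thus $y\le\tilde y$.
If $y=\tilde y$, then clearly $\kappa\le\tilde\kappa$, and \eqref{e:lex} is proved.
By \eqref{e:mixed}, $y_i$ is non-decreasing.
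Limits of minimizers are minimizers, so $y_i(t)\to y_0\doteq y_1(t_0)=y_2(t_0)$ as $t\downarrow t_0$.

Next we attach to the points $(y_i(t),\kappa_i(t))$, $t\in I$, a number $\mu=\mu(y,\kappa)$, non-decreasing in the lexicographic order, such that
\begin{equation}\label{e:mu}
0\le\mu\le o(1),\qquad|\kappa-\tilde\kappa|\le C|\mu-\tilde\mu|+C\|\partial_k\Gamma-\partial_k\tilde\Gamma\|_\infty .
\end{equation}
Let $\mathfrak m\doteq A_1(t_0)+\int_0^{y_0}\rho^o$.
If $\mathfrak m>0$, the functions to be maximized are uniformly concave in $k$, and $\mu\doteq y-y_0$ works.
If $\mathfrak m=0$ and $t_0>0$, their derivatives are close to $t_0$, so $\kappa=V$ and $\mu\doteq0$ works.

In the remaining case $\mathfrak m=t_0=0$, and then $y_0=Z_1(0)=0$.
Here we use that $v^o\in\BV((0,\varepsilon))$.
With the convention $v^o(0_-)\doteq v^o(0_+)$, we claim that
\[
v^o(y_-)\le\kappa\le v^o(y_+).
\]
Indeed, $\partial_y\phi(\cdot,k)$ is negative where $v^o<k$ and positive where $v^o>k$, and the maximizer depends continuously on $y$.
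So $\psi$ would take smaller values just to the right of $y$ if $v^o(y_+)<\kappa$, and just to the left of $y>0$ if $v^o(y_-)>\kappa$.
If $y=0$, then $\kappa=V$ by \eqref{e:mixed}.
The claim follows.
Now put $\mu\doteq\tv(v^o;(0,y))+\kappa-v^o(y_-)$.
By the claim, $|\tilde\kappa-\kappa|\le\tilde\mu-\mu$ whenever $(y,\kappa)\le(\tilde y,\tilde\kappa)$, and $\mu\to0$ as $y\to0$.
This gives \eqref{e:mu}.

The resulting functions $\mu_i(t)$ are non-decreasing, so \eqref{e:mu} and \eqref{e:mixed} give $\tv(\kappa_i;I)=o(1)$.
Extend both to $t\ge\bar t$ by their common upper bound $\bar\mu=o(1)$.
With $h\doteq\Delta/c$, \eqref{e:mixed} and \eqref{e:lex} give $\mu_2(t)\le\mu_1(t+h)$.
Hence
\[
\int_I[\mu_2-\mu_1]_+\,\d t\le\int_I\bigl(\mu_1(t+h)-\mu_1(t)\bigr)\d t\le h\,\bar\mu .
\]
The same holds with the indices exchanged, and \eqref{e:mu} concludes the proof.
\end{proof}

Under \ref{U1} we compare the two solutions at equal times, and under \ref{U2} at equal labels.
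Both comparisons rest on the following observation.

\begin{lemma}\label{l:sign}
Let $z$ be Lipschitz with $z'=\pi-\zeta$, let $\eta$ be measurable and let $\E\ge0$.
Assume that, a.e.:
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item where $z=0$, $|\zeta|\le C\E$;
\item where $z\ne0$, $\sign(z)\,\zeta\ge-C\E$;
\item where $z\ne0$ and $z\,\eta\ge0$, $\sign(z)\,\pi\le C\E$.
\end{enumerate}
Then $|z|'+\sign(\eta)\,\pi+|\zeta|\le4C\E$ a.e.
\end{lemma}

\begin{proof}
A.e.\ on $\{z=0\}$ we have $|z|'=0$ and $\pi=\zeta$.
On $\{z>0\}$ the left-hand side equals $(1+\sign(\eta))\,\pi+2[-\zeta]_+$.
The case $z<0$ is symmetric.
\end{proof}

In both applications it is enough, by symmetry, to check (ii) and (iii) for $z>0$.

\begin{proof}[Proof of \eqref{e:goal} under \ref{U1}]
Let $n_0\doteq A_1(t_0)$.
Since $\Delta>0$ for every $\bar t$, we have $D>n_0$ on $I$.
We first choose a good representative of $\omega_-$.
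Let $\mathcal W$ be the right-continuous version of $s\mapsto W^o(-Vs)$.
Set $\omega_-(n)\doteq\mathcal W(s_n)$, where $s_n\in D^{-1}(n)$ is an interior point whenever this interval is not a single point.
Then $\omega_-$ has locally bounded variation, and $\omega_-(D)=w^-$ a.e.\ on $\{D'=0\}$, because $\mathtt W=w^-$ at the vacuum.
Finally redefine $\omega_-(n_0)$ as its right limit.
The variation of $\omega_-$ on $[n_0,\max_iA_i(\bar t)]$ is then $o(1)$.
Put
\[
\bar q\doteq\max\{q_1,q_2\},\qquad\E\doteq|\kappa_1-\kappa_2|+\bar q\,|\alpha_1-\alpha_2| .
\]
By the change of variable $n=A_i(t)$, the integral $\int_Iq_i|\alpha_1-\alpha_2|$ is at most $2\Delta$ times this variation.
With Lemma~\ref{l:kappa} we get $\int_I\E\le o(1)\Delta$.

Where $q_i=0$, redefine $\beta_i$ by \eqref{e:G2}.
Then $\beta_i=\alpha_i$ whenever $q_i<F$.
We know this if $q_i>0$.
If $q_i=0<F$, then by \eqref{e:G1} either $\nu_i=0$, or $U_i=0$, $D'=0$ and $\alpha_i=w^-$, and in both cases $B(\nu_i,F,\alpha_i)=\alpha_i$.
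Consequently, for any function $h$,
\begin{equation}\label{e:split}
q_i\,h(\beta_i)=q_i\,h(\alpha_i)+\bar q\,\bigl(h(\beta_i)-h(\alpha_i)\bigr).
\end{equation}
Let $z\doteq Z_1-Z_2$ and $\eta\doteq A_2-A_1$.
By \eqref{e:G0} and \eqref{e:split}, $z'=\pi-\zeta$ with
\[
\zeta\doteq\bar q\,\bigl(S(\kappa_1,\beta_1)-S(\kappa_1,\beta_2)\bigr),\qquad
\bigl|\pi-S(\kappa_1,\alpha_1)\,\eta'\bigr|\le C\E .
\]
We check the assumptions of Lemma~\ref{l:sign}.
If $z=0$, then $|\nu_1-\nu_2|\le|\kappa_1-\kappa_2|$, and (i) follows from \eqref{e:G2}, \eqref{e:B} and $\bar q\le F$.
If $z>0$, then $\nu_1=V\ge\nu_2$, so $\beta_1\le\beta_2+|\alpha_1-\alpha_2|$, which gives (ii).
If moreover $\eta>0$, then $U_1>0$, and \eqref{e:G1} gives
\[
q_1=\min\{F,g(V,\alpha_1)\}\ge q_2-C\E .
\]
Since $\eta'=0$ a.e.\ on $\{\eta=0\}$, (iii) holds too.

The function $S(\kappa_1,\alpha_1)\ge1/R$ has variation $o(1)$ on $I$.
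An integration by parts gives
\[
\int_{t_0}^t\sign(\eta)\,\pi\ge\int_{t_0}^tS(\kappa_1,\alpha_1)\,|\eta|'-o(1)\Delta\ge\frac{|\eta(t)|}{R}-o(1)\Delta .
\]
Since $z(t_0)=0$, Lemma~\ref{l:sign} yields $\sup_I|A_1-A_2|+\int_I\bar q\,|\beta_1-\beta_2|\le o(1)\Delta$.
Finally, \eqref{e:split} with $h=S_v(k,\cdot)$ shows that
\[
|\partial_k\Gamma_1-\partial_k\Gamma_2|\le C|A_1-A_2|+C\int_I\bar q\,\bigl(|\beta_1-\beta_2|+|\alpha_1-\alpha_2|\bigr)\le o(1)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e:goal} under \ref{U2}]
By the maximality of $t_0$, $F$ does not vanish on a right neighbourhood of $t_0$.
So, taking $F$ right-continuous, we have $F\ge c$ on $I$ and $\tv(F;I)=o(1)$.

\emph{Step 1: matching the labels.}
Extend $A_i$ by $0$ to $t<0$.
Let $\tau(s)$ be the zero nearest to $0$ of the non-decreasing function $\tau\mapsto A_1(s+\tau)-A_2(s-\tau)$.
If this function vanishes at $\tau$ for the parameter $s$, then for the parameters $s\pm h$ it is non-positive at $\tau-h$ and non-negative at $\tau+h$.
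Since $\tau(t_0)=0$, it follows that $\tau(s)$ is well defined and $1$-Lipschitz.
Thus $t_1(s)\doteq s+\tau(s)$ and $t_2(s)\doteq s-\tau(s)$ are non-decreasing, and
\[
n(s)\doteq A_1(t_1(s))=A_2(t_2(s)).
\]
We let $s$ run from $t_0$ to the first value $\bar s$ at which $\max\{t_1,t_2\}=\bar t$.
Then $n(\bar s)=\min_iA_i(\bar t)$.
Unless otherwise shown, quantities with index $i$ are evaluated at $t_i(s)$.
In particular $\alpha_1=\alpha_2$, which we denote by $\alpha$.
For a.e.\ $s$ we have $n'=q_i\,t_i'$, and either $t_i'=0$ or Proposition~\ref{p:gate} applies at $t_i(s)$.

Suppose that $t_1>t_2$ and $U_1=0$.
As $A_2\le D$, the function $A_2$ is constant on $[t_2,t_1]$.
By the choice of $\tau$, $t_1$ is then the first time at which $A_1$ takes this value.
There are only countably many such times.
Hence
\begin{equation}\label{e:late}
U_1>0\qquad\text{for a.e.\ $s$ with $t_1>t_2$ and $t_1'>0$.}
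\end{equation}

\emph{Step 2: the markers.}
Let $z\doteq Z_1-Z_2$ and $\eta\doteq t_1-t_2$.
Then $z'=\pi-\zeta$ with
\[
\pi\doteq\kappa_1t_1'-\kappa_2t_2',\qquad\zeta\doteq n'\bigl(S(\kappa_1,\beta_1)-S(\kappa_2,\beta_2)\bigr).
\]
Put
\[
\E\doteq n'\bigl(|\kappa_1(t_1)-\kappa_2(t_2)|+|F(t_1)-F(t_2)|\bigr)+t_2'\,|\kappa_1(t_2)-\kappa_2(t_2)| .
\]
If $t$ lies between $t_1(s)$ and $t_2(s)$, then $n(s)$ lies between $A_1(t)$ and $A_2(t)$.
By Fubini's theorem, $\int n'\,|h(t_1)-h(t_2)|\,\d s\le\Delta\,\tv(h;I)$ for $h=F$ and $h=\kappa_1$.
With Lemma~\ref{l:kappa} we get $\int\E\,\d s\le o(1)\Delta$.

Conditions (i) and (ii) of Lemma~\ref{l:sign} are trivial where $n'=0$.
Where $n'>0$ they follow from \eqref{e:G2} and \eqref{e:B}, as in the previous proof.
For (iii), let $z>0$.
If $\eta=0$, then $t_1'=t_2'$ a.e., so $|\pi|\le\E$.
If $t_1'=0$, then $\pi\le0$.
If $\eta>0$ and $t_1'>0$, then \eqref{e:late} and \eqref{e:G1} give
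\[
q_1=\min\{F(t_1),g(V,\alpha)\}\ge c,\qquad n'>0,\qquad q_2\le\min\{F(t_2),g(V,\alpha)\}.
\]
So $t_1'\le Cn'$ and $t_1'-t_2'\le Cn'\,|F(t_1)-F(t_2)|$, whence $\pi=(\kappa_1-\kappa_2)\,t_1'+\kappa_2\,(t_1'-t_2')\le C\E$.

Let $Y(s)\doteq\int_{t_2(s)}^{t_1(s)}\kappa_1(t)\,\d t$.
Then $|Y'-\pi|\le\E$ and $|Y|'=\sign(\eta)\,Y'$ a.e.
Lemma~\ref{l:sign} gives
\begin{equation}\label{e:zY}
\sup_{[t_0,\bar s]}\bigl(|z|+|Y|\bigr)+\int_{n(t_0)}^{n(\bar s)}|\omega_{+,1}-\omega_{+,2}|\,\d n\le o(1)\Delta .
\end{equation}
Since $\partial_k\Gamma_i(t,k)=t-\int_0^{A_i(t)}S_v(k,\omega_{+,i})$, it remains to show that $\sup_I|A_1-A_2|\le o(1)\Delta$.

\emph{Step 3: the labels at equal times.}
By symmetry, let $t\in I$ with $A_1(t)>A_2(t)$.
Let $t_*$ be the last time in $[t_0,t]$ at which $Z_2=0$ or $A_1\le A_2$.
We claim that $A_1(t_*)-A_2(t_*)\le o(1)\Delta$.
We may assume that this difference is positive, so that $Z_2(t_*)=0$.
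As long as $t_2(s)\le t_*$ we have $t_1(s)<t_*$.
So there is $s<\bar s$ with $t_1(s)<t_2(s)=t_*$.
Integrating \eqref{e:G0} for $u_1$ from $t_1(s)$ to $t_*$ gives
\[
0\le Z_1(t_*)\le z(s)+|Y(s)|-\bigl(A_1(t_*)-A_2(t_*)\bigr)/R,
\]
and the claim follows from \eqref{e:zY}.

On $(t_*,t)$ we have $Z_2>0$ and $U_2>0$.
So, at equal times, $q_2=\min\{F,g(V,\alpha_2)\}$ and $q_1\le\min\{F,g(V,\alpha_1)\}$.
For $\xi\ge c$ and $\vartheta\in[t_*,t]$ put
\[
\Psi(\xi,\vartheta)\doteq\int_{A_2(\vartheta)}^{A_1(\vartheta)}\frac{\d n}{\min\{\xi,g(V,\omega_-(n))\}} .
\]
This function is comparable to $A_1(\vartheta)-A_2(\vartheta)$, is $C\Delta$-Lipschitz in $\xi$, and satisfies $\partial_\vartheta\Psi\le C|\xi-F(\vartheta)|$.
Summing over finer and finer partitions of $[t_*,t]$, we obtain
\[
\Psi\bigl(F(t),t\bigr)\le\Psi\bigl(F(t_*),t_*\bigr)+C\Delta\,\tv(F;I)\le o(1)\Delta .
\]
Hence $A_1(t)-A_2(t)\le o(1)\Delta$.
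\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}\,{\rm\textbf{(c)}} and of Theorem~\ref{t:BV}]
Estimate \eqref{e:goal} contradicts $\Delta>0$, so the admissible solution is unique.
By Proposition~\ref{p:comp}, every sequence considered there converges to it.
This proves Theorem~\ref{t:gen}\,\textbf{(c)}, and also the existence, uniqueness and convergence statements of Theorem~\ref{t:BV}.

For $u^o\in\BV$ we can choose $u_j^o$ with $\tv(u_j^o)\le\tv(u^o)+1$.
Proposition~\ref{p:tv} and the boundedness of the front speeds then give \eqref{e:est} for $u_j$, and hence for $u$.
The statement on non-classical discontinuities follows from \ref{A3} and Remark~\ref{r:def}.
\end{proof}

\end{document}
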